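# Maximal clones containing all permutations, on every infinite set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in ZFC and on every infinite set, the maximal clones that contain all permutations but not all unary operations. This was known for sets of regular cardinality (Heindorf, Pinsker), and Pinsker left the singular case open. On a singular cardinal the list gains exactly one clone, which is governed by the cofinality. We deduce a list of all maximal clones containing the permutations on singular strong limit cardinals. We also show that the number of such clones on $\aleph_\omega$ is independent of ZFC.

## 1. Introduction

Let $X$ be a set of infinite cardinality $\kappa$. Write $\mathcal O$ for the set of finitary operations on $X$ and $\mathcal S$ for the set of permutations. A *clone* is a subset of $\mathcal O$ that contains the projections and is closed under composition. It is *maximal* if it is maximal among proper clones. We write $C^{(n)}$ for the $n$-ary part of $C$ and $\langle H\rangle$ for the clone generated by $H$. For a monoid $M\subseteq\mathcal O^{(1)}$, let
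$$\operatorname{Pol}(M)=\{f\in\mathcal O: f(g_1,\dots,g_n)\in M\text{ for all }g_1,\dots,g_n\in M\}.$$

A set is *small* if its cardinality is less than $\kappa$, and *large* otherwise. A subset of $X$ is *co-small* or *co-large* if its complement is small or large, respectively. A *moiety* is a subset that is both large and co-large. A map is *generous* if all its nonempty fibres are large.

For $\mu\in\{1,\operatorname{cf}\kappa,\kappa\}$ and for cardinals $1\le\lambda\le\kappa$, define the following monoids of unary operations.

* $\mathcal A_\mu$ consists of those $g$ for which there is $K\subseteq X$ with $|K|<\mu$ such that $g^{-1}[D]$ is small for every small $D\subseteq X\setminus K$.
* $\mathcal E$ consists of the maps with co-small range.
* $\mathcal F$ consists of $\mathcal E$ and the constant maps.
* $\mathcal G_\lambda$ consists of those $g$ such that, for all $B\subseteq X$, $|X\setminus B|\ge\lambda$ implies $|X\setminus g[B]|\ge\lambda$.

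### Previous results

Heindorf [H], for countable $X$, and Pinsker [P1, Theorem 1], for every regular $\kappa$, classified the maximal clones that contain $\mathcal S$ but not $\mathcal O^{(1)}$. They are the clones $\operatorname{Pol}(M)$ with $M$ one of $\mathcal A_1,\mathcal A_\kappa,\mathcal E,\mathcal F,\mathcal G_\lambda$. In [P1], the first two monoids are called $\mathscr B$ and $\mathscr A$. Some of these clones go back to Gavrilov [G] and Rosenberg [R].

Pinsker explicitly left open whether the classification extends to singular $\kappa$. To my knowledge this has remained open. The analogous problem for maximal *submonoids* of $\mathcal O^{(1)}$ was solved for all $\kappa$ in [P1], and extended to several smaller groups by East, Mitchell and Péresse [EMP].

There are exactly two maximal clones containing $\mathcal O^{(1)}$ if $\kappa$ is countable [G] or weakly compact [GS]. There are $2^{2^\kappa}$ if $\kappa$ is the successor of an uncountable regular cardinal [GS]. See [GP, §3] for a survey.

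### New results

**Theorem A.** *Let $X$ have arbitrary infinite cardinality $\kappa$. The maximal clones that contain $\mathcal S$ but not $\mathcal O^{(1)}$ are exactly*
$$\operatorname{Pol}(\mathcal A_1),\quad \operatorname{Pol}(\mathcal A_{\operatorname{cf}\kappa}),\quad \operatorname{Pol}(\mathcal A_\kappa),\quad \operatorname{Pol}(\mathcal E),\quad \operatorname{Pol}(\mathcal F),\quad \operatorname{Pol}(\mathcal G_\lambda)\ \ (1\le\lambda\le\kappa).$$
*If $\kappa$ is singular, these clones are pairwise distinct.*

For regular $\kappa$ the second and third clones coincide, and this is Pinsker's theorem. We prove the singular case, with no assumption on cardinal arithmetic.

One step is the extension to singular cardinals of a completeness criterion proved by Gavrilov for countable sets and by Pinsker for regular cardinals.

**Theorem B.** *Let $\kappa$ be singular. Let $C$ be a clone containing $\mathcal S$, all generous surjections $X\to X$, and a unary operation outside $\mathcal F$. If $\langle C\cup\mathcal O^{(1)}\rangle=\mathcal O$, then $C=\mathcal O$.*

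Finally, we drop the restriction that the clone does not contain $\mathcal O^{(1)}$.

**Theorem C.** *Let $\kappa$ be singular.*

1. *If $\kappa$ is a strong limit, the maximal clones containing $\mathcal S$ are those of Theorem A and exactly one more, the clone $\mathcal W$ of Section 7.*
2. *After adding $2^\kappa$ Cohen reals, there are $2^{2^\kappa}$ maximal clones containing $\mathcal O^{(1)}$.*

*In particular, the number of maximal clones on $\aleph_\omega$ that contain $\mathcal S$ is $\aleph_0$ under GCH, and is consistently $2^{2^{\aleph_\omega}}$.*

Pinsker [P2] proved that on any infinite set, a maximal clone closed under conjugation by permutations contains $\mathcal S$. So Theorems A and C(1) also classify the corresponding conjugation-closed maximal clones.

**Attribution.** The overall case division, Section 4 and Lemma 6 follow ideas of [H, P1]. The main new arguments are in Section 3 and in the proof of Theorem B.

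Maximal clones above $\mathcal O^{(1)}$ on singular cardinals were already considered by Davies and Rosenberg [DR]; see [GP, §3.3]. I claim no priority for the uniqueness of $\mathcal W$ above $\mathcal O^{(1)}$, which I associate with that work. A proof is included to keep Theorem C(1) self-contained. Theorem C(2) adapts the colouring construction of Goldstern and Shelah [GS] to a generic colouring.

## 2. Preliminaries

From now on $\kappa$ is singular and $\theta=\operatorname{cf}\kappa$. Fix regular cardinals $\kappa_i$ $(i<\theta)$, cofinal in $\kappa$, with $\theta+\sum_{j<i}\kappa_j<\kappa_i<\kappa$. Partition $X$ into blocks $X_i$ of size $\kappa_i$, and put $\ell(x)=i$ for $x\in X_i$. Fix a map $r:X\to X$ whose nonempty fibres are the blocks.

We write $\pi_k$ for the $k$th projection, and $\alpha_k=\pi_k\circ\alpha$ when $\alpha:X\to X^n$. A large set can be mapped generously onto any nonempty set of size at most $\kappa$. We also use four standard facts.

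**(F1)** A bijection between two co-large subsets of $X$ extends to a permutation.

**(F2)** Infinite sets $B_1,\dots,B_n\subseteq X$ have pairwise disjoint subsets $Z_k\subseteq B_k$ with $|Z_k|=|B_k|$ and with co-large union. To see this, split each infinite atom of the Boolean algebra generated by the $B_k$ into $n+1$ parts of full size.

**(F3)** $\mathcal O^{(1)}$ together with any binary injection generates $\mathcal O$.

**(F4)** For a monoid $M$, the set $\operatorname{Pol}(M)$ is a clone with unary part $M$. Every clone properly containing it has a unary member outside $M$.

For $0\le\lambda\le\kappa$, let $\mathcal I_\lambda$ be the set of generous unary operations whose range is large and omits exactly $\lambda$ points. Any two members of $\mathcal I_\lambda$ differ by composition with permutations on both sides. So a monoid that contains $\mathcal S$ and meets $\mathcal I_\lambda$ contains $\mathcal I_\lambda$.

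For unary $g$, put
$$K_\lambda(g)=\{y\in X:|g^{-1}(y)|>\lambda\}.$$
For $\mu\in\{1,\theta,\kappa\}$ we have
$$g\in\mathcal A_\mu\iff |K_\lambda(g)|<\mu\ \text{ for some }\lambda<\kappa. \tag{1}$$
For the implication from right to left, take $K=K_\lambda(g)$. Conversely, let $K$ witness $g\in\mathcal A_\mu$. If every $K_{\kappa_i}(g)$ had a point outside $K$, these at most $\theta$ points would form a small set with large preimage. So some $K_{\kappa_i}(g)$ is contained in $K$.

For infinite $\lambda$ we have $K_\lambda(g\circ h)\subseteq K_\lambda(g)\cup g[K_\lambda(h)]$, so $\mathcal A_\mu$ is indeed a monoid. The constants and the map $r$ show that
$$\mathcal A_1\subsetneq\mathcal A_\theta\subsetneq\mathcal A_\kappa .$$
By (1), $\mathcal A_\mu$ is closed under changing a map on a small set. Also, if $v,w\in\mathcal A_\mu$ and $u(x)\in\{v(x),w(x)\}$ for all $x$, then $u\in\mathcal A_\mu$.

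## 3. The three clones $\operatorname{Pol}(\mathcal A_\mu)$

**Lemma 1.** *Let $\mu\in\{\theta,\kappa\}$, and let $M\supseteq\mathcal S$ be a monoid with $M\not\subseteq\mathcal A_\mu$. Suppose $h:Y\to X$, where $Y$ and $h[Y]$ are co-large subsets of $X$ and $|h[Y]|\le\mu$. Then $h$ extends to a member of $M$.*

*Proof.* Fix $g\in M\setminus\mathcal A_\mu$. Suppose first that all fibres of $h$ are small. Enumerate $h[Y]$ without repetition as $(z_t)_{t<\rho}$, with $\rho\le\mu$. Recursively choose points $y_t,y'_t$, all distinct, such that
$$|g^{-1}(y_t)|>|h^{-1}(z_t)|+\aleph_0 .$$
This is possible by (1), since fewer than $\mu$ points have been used at each stage.

Choose an injection $e:Y\to X$ that sends each $h^{-1}(z_t)$ into $g^{-1}(y_t)$. Each of the sets $e[Y]$ and $\{y_t:t<\rho\}$ is no larger than its complement, and hence is co-large. By (F1), the maps $e$ and $y_t\mapsto z_t$ extend to permutations $\sigma$ and $\sigma'$. Then $\sigma'\circ g\circ\sigma$ extends $h$.

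In general, choose an injection $b:h[Y]\times\theta\to X$ with co-large range. Factor $h=h_2\circ h_1$, where
$$h_1(y)=b(h(y),\ell(y)),\qquad h_2(b(z,i))=z .$$
Both factors satisfy the hypotheses and have small fibres, so both extend to members of $M$. ∎

**Lemma 2.** *If $M\supseteq\mathcal S$ is a monoid and $M\not\subseteq\mathcal A_\kappa$, then $\mathcal I_\lambda\subseteq M$ for some $\lambda\le\kappa$.*

*Proof.* Split a moiety $B$ into two large sets $B_1,B_2$. Lemma 1 gives $g\in M$ with $g^{-1}(b)$ large for every $b\in B$. Applied to the co-large domain $X\setminus B_2$, it also gives $h\in M$ that is the identity on $B_1$ and sends $X\setminus B$ to one point of $B_1$.

Every value of $h$ is attained on $B$, so $h\circ g$ is generous. Its range contains $B_1$, so it belongs to some $\mathcal I_\lambda$. ∎

**Lemma 3.** *Let $C\supseteq\mathcal S$ be a clone with $M=C^{(1)}\subseteq\mathcal A_\kappa$. Let $\mu$ be the least member of $\{1,\theta,\kappa\}$ with $M\subseteq\mathcal A_\mu$. Then $C\subseteq\operatorname{Pol}(\mathcal A_\mu)$.*

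*Proof.* Suppose $f\in C^{(n)}$ and $\beta_1,\dots,\beta_n\in\mathcal A_\mu$, but $g=f(\beta_1,\dots,\beta_n)\notin\mathcal A_\mu$. We will find $Y\subseteq X$ such that:

(a) no extension of $g|_Y$ belongs to $\mathcal A_\mu$;

(b) each $\beta_k|_Y$ extends to some $\gamma_k\in M$.

Then $f(\gamma_1,\dots,\gamma_n)\in M\setminus\mathcal A_\mu$, a contradiction.

Choose an infinite $\lambda<\kappa$ so large that the sets $N_k=K_\lambda(\beta_k)$ satisfy $|N_k|<\mu$ and $|N_k|\le\lambda$. The *pattern* of $x\in X$ is the $n$-tuple whose $k$th entry is $\beta_k(x)$ if $\beta_k(x)\in N_k$, and a new symbol $*$ otherwise. There are at most $\lambda$ patterns. If $\mu=\theta$, there are fewer than $\theta$. If $\mu=1$, the only pattern is $(*,\dots,*)$.

Join distinct $x,x'$ by an edge if $\beta_k(x)=\beta_k(x')\notin N_k$ for some $k$. All degrees in this graph are at most $\lambda$, so all components have size at most $\lambda$.

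*Choosing parts of fibres.* Put $\rho=\max(\mu,\theta)$. For $t<\rho$, let $\nu_t=(\kappa_t+\lambda)^+$ if $\rho=\theta$, and let $\nu_t=(|t|+\lambda)^+$ if $\rho=\kappa$. These regular cardinals lie strictly between $\lambda$ and $\kappa$, are nondecreasing, and are cofinal in $\kappa$.

We construct pairwise disjoint sets $Z_t$ of size $\nu_t$, for $t<\rho$, such that:

* both $g$ and the pattern are constant on each $Z_t$;
* $\bigcup_tZ_t$ meets each component in at most one point;
* if $\mu\ne1$, then $g$ has different values on different $Z_t$.

At stage $t$, the union $W$ of the components already met has size at most $|t|\cdot\nu_t<\kappa$. By (1), $g$ has a fibre of size greater than $|W|+\nu_t$. If $\mu\ne1$, it has at least $\mu>|t|$ such fibres, and we take one not used before. Choose $\nu_t$ points of this fibre outside $W$. Since $\nu_t>\lambda$ is regular, we can thin them to $\nu_t$ points that have a common pattern and lie in different components. These points form $Z_t$.

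*Reducing the number of patterns.* If $\rho=\theta$, use the regularity of $\theta$ to choose a cofinal $T\subseteq\theta$ such that all $Z_t$ with $t\in T$ have the same pattern.

If $\rho=\kappa$, first choose $\kappa$ indices whose patterns have their stars in the same positions. For each $i<\theta$ with $\kappa_i>\lambda$, choose from these a set of $\kappa_i$ indices $t$ that have a common pattern and satisfy $\nu_t\ge\kappa_i$. Let $T$ be the union of these sets. At most $\theta$ patterns occur for $t\in T$.

In both cases, for every $\nu<\kappa$ there are $\rho$ indices $t\in T$ with $\nu_t>\nu$. Split each $Z_t$ into sets $Y_t,Y'_t$ of size $\nu_t$, and put
$$Y=\bigcup_{t\in T}Y_t,\qquad Y'=\bigcup_{t\in T}Y'_t.$$
These are disjoint large sets, and (a) follows from (1).

*Verifying (b).* If position $k$ is starred, then $\beta_k$ is injective on $Y\cup Y'$. So $\beta_k[Y]$ is co-large, and $\beta_k|_Y$ extends to a permutation.

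Suppose position $k$ is not starred, so that $\mu\neq1$. If $\mu=\kappa$, then $|\beta_k[Y]|\le\theta$ and $M\not\subseteq\mathcal A_\theta$, so Lemma 1 applies.

If $\mu=\theta$, then $\beta_k|_Y$ is constant. Take $h\in M\setminus\mathcal A_1$, and $\nu<\kappa$ with $|K_\nu(h)|<\theta$. The map $h$ has a large fibre. Otherwise the sizes of its fewer than $\theta$ fibres over $K_\nu(h)$ would be bounded below $\kappa$, giving $h\in\mathcal A_1$. Composing $h$ with suitable permutations now gives an extension of $\beta_k|_Y$. ∎

**Lemma 4.** *For $\mu\in\{1,\theta,\kappa\}$, the clone $\operatorname{Pol}(\mathcal A_\mu)$ is maximal.*

*Proof.* We first show that
$$\operatorname{Pol}(\mathcal A_\mu)\not\subseteq\operatorname{Pol}(\mathcal A_{\mu'})\qquad\text{for }\mu<\mu'\text{ in }\{1,\theta,\kappa\}. \tag{2}$$
Fix $\delta\in\mathcal I_0$. For a unary map $s$, define
$$f_s(x,y)=\begin{cases}\delta(x)&\text{if }y=s(x),\\ y&\text{otherwise.}\end{cases}$$
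Then $f_s(\mathrm{id},s)=\delta\notin\mathcal A_\kappa$. So $f_s\notin\operatorname{Pol}(\mathcal A_{\mu'})$ whenever $s\in\mathcal A_{\mu'}$.

If $s$ is constant and $\alpha,\beta\in\mathcal A_1$, then $f_s(\alpha,\beta)$ differs from $\beta$ only on a small set. Hence $f_s\in\operatorname{Pol}(\mathcal A_1)$. Since $s\in\mathcal A_\theta$, this proves (2) for $\mu=1$.

Since $r\in\mathcal A_\kappa$, it remains to show that $f_r\in\operatorname{Pol}(\mathcal A_\theta)$. Let $\alpha,\beta\in\mathcal A_\theta$, choose $\lambda<\kappa$ with $|K_\lambda(\beta)|<\theta$, and put
$$Z=\{z:\beta(z)=r(\alpha(z))\}.$$
The points $z\in Z$ with $\beta(z)\in K_\lambda(\beta)$ are sent by $\alpha$ into a union of fewer than $\theta$ blocks, which is small. There are at most $\theta\cdot\lambda$ other points in $Z$, because $r$ has only $\theta$ values. Thus $\alpha[Z]$ is small.

Let $\delta'$ agree with $\delta$ on $\alpha[Z]$ and with the identity elsewhere. Then $\delta'\in\mathcal A_1$. At every point, $f_r(\alpha,\beta)$ agrees with $\delta'\circ\alpha$ or with $\beta$, so it belongs to $\mathcal A_\theta$. This proves (2).

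Now let $C\supsetneq\operatorname{Pol}(\mathcal A_\mu)$ be a clone. If $C^{(1)}\subseteq\mathcal A_\kappa$, then Lemma 3 gives $C\subseteq\operatorname{Pol}(\mathcal A_{\mu'})$, necessarily with $\mu'>\mu$. This contradicts (2).

So, by Lemma 2, $C$ contains a generous unary map $g$ with large range. Extend a bijection $g[X]\to X$ by the identity outside $g[X]$. The resulting map $h$ is at most two-to-one, so $h\in\mathcal A_1$. Hence $h\circ g\in C\cap\mathcal I_0$.

Every injective operation $q$ belongs to $\operatorname{Pol}(\mathcal A_\mu)$, because
$$K_\lambda\bigl(q(\beta_1,\dots,\beta_n)\bigr)\subseteq q\bigl[K_\lambda(\beta_1)\times\dots\times K_\lambda(\beta_n)\bigr].$$
Since $h\circ g$ is a generous surjection, every operation has the form $h\circ g\circ q$ with $q$ injective. Therefore $C=\mathcal O$. ∎

## 4. The clones $\operatorname{Pol}(\mathcal G_\lambda)$

**Lemma 5.** *Let $1\le\lambda\le\kappa$.*

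1. *If $C\supseteq\mathcal S$ is a clone and $\lambda$ is the least cardinal with $\mathcal I_\lambda\subseteq C$, then $C\subseteq\operatorname{Pol}(\mathcal G_\lambda)$.*
2. *$\operatorname{Pol}(\mathcal G_\lambda)$ is maximal.*

*Proof.* Call $B\subseteq X$ *deficient* if $|X\setminus B|\ge\lambda$. If $f$ maps every product of deficient sets to a deficient set, then $f\in\operatorname{Pol}(\mathcal G_\lambda)$, since
$$f(\alpha_1,\dots,\alpha_n)[B]\subseteq f\bigl[\alpha_1[B]\times\dots\times\alpha_n[B]\bigr].$$

(1) Suppose $f\in C$ maps a product $\Gamma=B_1\times\dots\times B_n$ of deficient sets to a set that is not deficient. By enlarging the $B_k$, we may assume that each is large and omits exactly $\lambda$ points. Let $\alpha:X\to\Gamma$ be a generous surjection. Then each $\alpha_k$ lies in $\mathcal I_\lambda$, so $f\circ\alpha\in C$. But $f\circ\alpha\in\mathcal I_\nu$ for some $\nu<\lambda$, contrary to minimality.

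(2) Let $C\supsetneq\operatorname{Pol}(\mathcal G_\lambda)$ be a clone. By (F4), there are $h\in C^{(1)}$ and a deficient set $B$ such that $D=h[B]$ is not deficient. In particular, $D$ is large. Let $g:X^2\to X$ map $D^2$ bijectively onto $X$ and be constant elsewhere.

For any deficient $B'$ there is $c\in D\setminus B'$. The set $g[B'\times X]$ contains at most one point of the large set $g[\{c\}\times D]$, so it is deficient. Thus $g\in\operatorname{Pol}(\mathcal G_\lambda)$.

All operations with range contained in $B$ also belong to $\operatorname{Pol}(\mathcal G_\lambda)$. Since $(x,y)\mapsto g(h(x),h(y))$ maps $B^2$ onto $X$, every operation can be written as $g(h\circ f_1,h\circ f_2)$ with $f_1,f_2$ taking values in $B$. Hence $C=\mathcal O$. ∎

## 5. Clones containing the generous surjections

In this section $C$ is a clone containing $\mathcal S\cup\mathcal I_0$. Put $M=C^{(1)}$, and let $\mathcal R=\{g[X]:g\in M\}$ be the family of ranges of its members. We record three closure properties.

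**(R1)** *Every generous unary map with range in $\mathcal R$ belongs to $M$.*

Indeed, if $g\in M$ and $\delta\in\mathcal I_0$, then $g\circ\delta$ is generous with range $g[X]$. Generous maps with the same range differ by a permutation of the domain.

**(R2)** *If $f\in C^{(n)}$, $\Gamma\subseteq X^n$, and $\pi_k[\Gamma]\in\mathcal R$ for all $k$, then $f[\Gamma]\in\mathcal R$.*

Apply (R1) to the coordinates of a generous surjection $X\to\Gamma$.

**(R3)** *If $g\in M$ has co-large range, then every unary map that is constant on the fibres of $g$ belongs to $M$. In particular, if $R\in\mathcal R$ is co-large, then $\mathcal R$ contains every nonempty subset of $X$ of size at most $|R|$.*

This holds because every map $g[X]\to X$ extends to a member of $\mathcal I_0$.

**Lemma 6.** *If $M\subseteq\mathcal E$, then $C\subseteq\operatorname{Pol}(\mathcal E)$. If $M\subseteq\mathcal F$ and $M\not\subseteq\mathcal E$, then $C\subseteq\operatorname{Pol}(\mathcal F)$.*

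*Proof.* Let $N$ be $\mathcal E$ in the first case and $\mathcal F$ in the second. In the second case $\mathcal R$ contains all singletons.

Let $f\in C^{(n)}$ and let $\alpha:X\to X^n$ have all its coordinates in $N$. Choose a small set $D$ containing every point omitted by a nonconstant $\alpha_k$. For each $d\in D$, add to $\alpha[X]$ the tuple whose $k$th entry is $d$ if $\alpha_k$ is nonconstant, and is the value of $\alpha_k$ otherwise. Call the resulting set $\Gamma$.

All projections of $\Gamma$ lie in $\mathcal R$, so $f[\Gamma]\in\mathcal R$. Hence $f[\Gamma]$ is co-small or, in the second case only, a singleton. The range of $f\circ\alpha$ is a nonempty set obtained from $f[\Gamma]$ by removing a small set. Thus $f\circ\alpha\in N$. ∎

### Proof of Theorem B

Assume $M\not\subseteq\mathcal F$ and $\langle C\cup\mathcal O^{(1)}\rangle=\mathcal O$. It suffices to prove $M=\mathcal O^{(1)}$.

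Let $\mathcal U$ be the set of operations $f$ that have a coordinate $k$ such that $f[\pi_k^{-1}[D]]$ is small for every small $D$. This is a clone. If $k$ is a witness for $f$ and $j$ is a witness for $g_k$, then $j$ is a witness for $f(g_1,\dots,g_n)$. It contains $\mathcal O^{(1)}$ and no binary injection. Hence there is $f\in C\setminus\mathcal U$, say of arity $n$.

For each $k\le n$, fix a small set $D_k$ such that $f[L_k]$ is large, where $L_k=\pi_k^{-1}[D_k]$. Write
$$H(k,c)=\{x\in X^n:x_k=c\},\qquad R(k,c)=f[H(k,c)].$$
We call $H(k,c)$ a *hyperplane of direction $k$*. The large set $f[L_k]$ is the union of the sets $R(k,c)$ with $c\in D_k$. Consequently,
$$\text{for each }k\text{ and each }\nu<\kappa\text{ there is }c\text{ with }|R(k,c)|>\nu. \tag{3}$$
In contrast to the regular case, all the sets $R(k,c)$ may be small.

**Step 1. $M$ contains all generous unary maps.**

By (R1) and (R3), it is enough to find a moiety in $\mathcal R$. Suppose there is none.

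Since $M\not\subseteq\mathcal F$, (R3) puts all one-element and two-element sets in $\mathcal R$. By (R2), each $R(k,c)$ lies in $\mathcal R$, and so is small or co-small.

Suppose all of them are co-small. Choose a moiety $Z\subseteq f[X^n]$. Then $f^{-1}[Z]$ meets every hyperplane, so (R2) gives $Z\in\mathcal R$, a contradiction.

Hence some $R(k,c)$ is small. Fix this $k$ and $c$. We claim there is a set $D\ni c$ such that $f[\pi_k^{-1}[D]]$ is large and every nonempty subset of $D$ lies in $\mathcal R$. If some $R(k,d)$ is large, take $D=\{c,d\}$. Otherwise all $R(k,d)$ are small, and hence co-large. Then (3) and (R3) put every nonempty small set in $\mathcal R$, and we take $D=D_k\cup\{c\}$.

Choose a moiety $Z\subseteq f[\pi_k^{-1}[D]]$ and put
$$\Gamma=H(k,c)\cup\bigl(\pi_k^{-1}[D]\cap f^{-1}[Z]\bigr).$$
Its $k$th projection is a nonempty subset of $D$, and its other projections equal $X$. By (R2), the moiety $f[\Gamma]=R(k,c)\cup Z$ lies in $\mathcal R$, a contradiction.

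**Step 2. $M$ contains every unary map with a large fibre.**

Call a hyperplane *flat* if $f$ is constant on it. We first find a large set $P\subseteq X^n$ on which $f$ is injective and which meets no flat hyperplane.

Let $V_k$ be the set of values of $f$ on flat hyperplanes of direction $k$. Hyperplanes of different directions intersect, so there is an index $j$ with $|V_k|\le1$ for all $k\ne j$. Choose a large $P\subseteq L_j$ on which $f$ is injective. At most $|D_j|$ of its points lie on flat hyperplanes of direction $j$, and at most $n-1$ lie on other flat hyperplanes. Delete these points.

For $x\in P$ and $k\le n$, we can now choose $x^{(k)}\in H(k,x_k)$ with $f(x^{(k)})\ne f(x)$. Draw an arc from $x$ to $x'\in P$ if $f(x')=f(x^{(k)})$ for some $k$. This digraph has no loops and has out-degrees at most $n$. Every nonempty finite subgraph therefore has a vertex of total degree at most $2n$. By induction and the de Bruijn–Erdős compactness theorem [BE], the underlying graph is $(2n+1)$-colourable.

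Split a large colour class into large sets $Q,Q'$, and put $N=\{x^{(k)}:x\in Q,\ k\le n\}$. Then
$$f[N]\cap f[Q\cup Q']=\varnothing,\qquad \pi_k[Q]\subseteq\pi_k[N]\quad(k\le n).$$

Let $h$ have a large fibre, and choose a moiety $Y$ inside that fibre. Let $\alpha:X\to X^n$ map $X\setminus Y$ bijectively onto $Q$ and map $Y$ generously onto $N$. Each $\alpha_k$ is generous, because $\pi_k[Q]\subseteq\pi_k[N]$. By Step 1, $g=f\circ\alpha\in M$.

The range of $g$ misses the large set $f[Q']$. Each nonempty fibre of $g$ is a singleton or is contained in $Y$. So $h\in M$ by (R3).

**Step 3. $M$ contains every unary map under which some small set has large preimage.**

Suppose $D$ is small and $Y=h^{-1}[D]$ is large. We may assume $D$ is infinite. By (3), choose $c_k$ with $|R(k,c_k)|\ge|D|$ for each $k$. By (F2), there are pairwise disjoint sets
$$Z_0\subseteq f[X^n],\qquad Z_k\subseteq R(k,c_k)\quad(1\le k\le n)$$
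with co-large union, such that $Z_0$ is large and $|Z_k|\ge|D|$.

Split $Y$ into large sets $Y_1,\dots,Y_n$. Choose injections $e_0:X\setminus Y\to Z_0$ and $e_k:D\to Z_k$. Let $g$ equal $e_0$ on $X\setminus Y$ and $e_k\circ h$ on $Y_k$.

We can write $g=f\circ\alpha$ with $\alpha[Y_k]\subseteq H(k,c_k)$ for each $k$. Then $\alpha_k$ is constant on $Y_k$, so $g\in M$ by Step 2. The range of $g$ is co-large, and $h$ is constant on the fibres of $g$. So $h\in M$ by (R3).

**Step 4. $M=\mathcal O^{(1)}$.**

By (F2), choose pairwise disjoint large sets $Z_k\subseteq f[L_k]$ with co-large union $Z$. Let $g:X\to Z$ be a bijection. Write $g=f\circ\alpha$, with $\alpha(x)\in L_k$ whenever $g(x)\in Z_k$.

Each $\alpha_k^{-1}[D_k]$ is large, so $\alpha_k\in M$ by Step 3. Thus $M$ contains the injection $g$, whose range is co-large. By (R3), $M=\mathcal O^{(1)}$. ∎

**Lemma 7.** *$\operatorname{Pol}(\mathcal E)$ and $\operatorname{Pol}(\mathcal F)$ are maximal.*

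*Proof.* Both clones contain $\mathcal S\cup\mathcal I_0$.

Let $C\supsetneq\operatorname{Pol}(\mathcal E)$. By (F4) and (R3), $C$ contains a constant map, say with value $c$. Given any operation $f$, define $\tilde f(\bar x,y)$ to be $f(\bar x)$ if $y=c$, and $y$ otherwise. The range of $\tilde f(\alpha_1,\dots,\alpha_n,\beta)$ contains $\beta[X]\setminus\{c\}$, so $\tilde f\in\operatorname{Pol}(\mathcal E)$. Substituting $c$ for $y$ gives $f\in C$.

For $\mathcal F$, choose a moiety $B$, a surjection $s:X\setminus B\to X$, and an injection $p:B^2\to X$. Put
$$f(x,y)=\begin{cases}s(x)&\text{if }x\notin B,\\ s(y)&\text{if }x\in B,\ y\notin B,\\ p(x,y)&\text{if }x,y\in B.\end{cases}$$
Let $\alpha,\beta\in\mathcal F$. If $\alpha\in\mathcal E$, the range of $f(\alpha,\beta)$ contains the co-small set $s[\alpha[X]\setminus B]$. If $\alpha$ is constant with value $a$, then $f(a,\cdot)$ is constant or surjective, so $f(\alpha,\beta)\in\mathcal F$. Hence $f\in\operatorname{Pol}(\mathcal F)$.

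Since $f$ is injective on $B^2$, (F3) gives $\langle\{f\}\cup\mathcal O^{(1)}\rangle=\mathcal O$. By (F4) and Theorem B, every clone properly containing $\operatorname{Pol}(\mathcal F)$ equals $\mathcal O$. ∎

## 6. Proof of Theorem A

The regular case is [P1, Theorem 1], so let $\kappa$ be singular. The listed monoids are proper and contain $\mathcal S$. Their polymorphism clones are maximal by Lemmas 4, 5 and 7.

To see that the clones are distinct, it is enough by (F4) to distinguish the monoids. The three distinct monoids $\mathcal A_\mu$ contain no $\mathcal I_\nu$. The distinct monoids $\mathcal E$ and $\mathcal F$ contain $\mathcal I_0$. Finally, $\mathcal I_\nu\subseteq\mathcal G_\lambda$ if and only if $\nu\ge\lambda$, because a generous map attains its whole range on a co-large set.

Conversely, let $C\supseteq\mathcal S$ be maximal, with $M=C^{(1)}\ne\mathcal O^{(1)}$. It suffices to show that $C$ is contained in a listed clone.

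If $M\subseteq\mathcal A_\kappa$, use Lemma 3. Otherwise, Lemma 2 gives a least $\lambda$ with $\mathcal I_\lambda\subseteq M$. If $\lambda\ge1$, use Lemma 5. If $\lambda=0$, note that $\langle C\cup\mathcal O^{(1)}\rangle=\mathcal O$ by maximality. Theorem B then forces $M\subseteq\mathcal F$, and Lemma 6 applies. ∎

## 7. Strong limit cardinals: proof of Theorem C(1)

Call a map on a product $A\times B$ *simple* if it depends on at most one of the two variables. An $n$-ary operation $f$ *has a $\lambda$-grid* if there are simple maps $u_1,\dots,u_n:A\times B\to X$, with $|A|=|B|=\lambda$, such that $f(u_1,\dots,u_n)$ is injective. A grid restricts to grids of all smaller sizes. Define
$$\mathcal W=\{f\in\mathcal O:\text{ for some }\lambda<\kappa,\ f\text{ has no }\lambda\text{-grid}\}.$$
This set contains the projections and all unary operations, and no binary injection.

**Lemma 8.** *If $f\notin\mathcal W$, then $\langle\mathcal O^{(1)}\cup\{f\}\rangle=\mathcal O$.*

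*Proof.* Let $C$ be the generated clone. For each $i<\theta$, choose a $\kappa_i$-grid for $f$. There are finitely many ways to specify which variable each $u_k$ uses. One of them occurs for cofinally many $i$, and by restricting grids we may assume it occurs for all $i$.

From the $i$th grid delete the rows that contain a value of an earlier grid. There are at most $\sum_{j<i}\kappa_j<\kappa_i$ such rows. The grids now have disjoint sets of values. Index the $i$th grid by $X_i\times X_i$, and for each $k$ combine the one-variable maps $u_k$ of all the grids into one unary operation. Substituting these into $f$ gives $d\in C^{(2)}$ that is injective on $\bigcup_{i<\theta}X_i^2$.

Since $\mathcal O^{(1)}\subseteq C$, any binary operation that is constant on the fibres of a member of $C^{(2)}$ belongs to $C$. Fix injections
$$e_i:\theta\to X_i,\qquad b_i:\bigcup_{j\le i}X_j\to X_i.$$

The value of $d(e_0(\ell(x)),e_0(\ell(y)))$ determines $(\ell(x),\ell(y))$. Hence $(x,y)\mapsto e_{\ell(x)}(\ell(y))$ belongs to $C$.

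The value of $d(x,e_{\ell(x)}(\ell(y)))$ determines $(x,\ell(y))$. Hence $C$ contains
$$w(x,y)=b_{\max(\ell(x),\ell(y))}(x).$$

Finally, the value of $d(w(x,y),w(y,x))$ determines $m=\max(\ell(x),\ell(y))$ and the pair $(b_m(x),b_m(y))$. So this operation is injective, and (F3) applies. ∎

**Lemma 9.** *If $\kappa$ is a strong limit, then $\mathcal W$ is a clone.*

*Proof.* Let $f,g_1,\dots,g_n\in\mathcal W$, with $f$ $n$-ary and the $g_k$ $m$-ary. Choose an infinite $\lambda<\kappa$ such that none of them has a $\lambda$-grid. Put $\rho=\beth_3(\lambda)^+<\kappa$. We show that $f(g_1,\dots,g_n)$ has no $\rho$-grid.

Let $u_1,\dots,u_m$ be simple maps on $\rho\times\rho$, and put $v_k=g_k(u_1,\dots,u_m)$. Colour each quadruple $a<a'<b<b'$ in $\rho$ by recording, for every $k$, which of
$$v_k(a,b),\quad v_k(a,b'),\quad v_k(a',b),\quad v_k(a',b')$$
are equal. The Erdős–Rado theorem $\beth_3(\lambda)^+\to(\lambda^+)^4_\lambda$ [ER] gives a homogeneous set of size $\lambda^+$. Inside it choose sets $A$ and $B$ of order type $\lambda$, with $A$ entirely below $B$.

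Fix $v=v_k$. Since $g_k$ has no $\lambda$-grid, $v$ is not injective on $A\times B$. Neither $A$ nor $B$ has a largest element. So one of the following holds for some $a<a'$ in $A$ and $b<b'$ in $B$, and by homogeneity for all such quadruples:

(i) $v(a,b)=v(a,b')$;

(ii) $v(a,b)=v(a',b)$;

(iii) $v(a,b)=v(a',b')$;

(iv) $v(a,b')=v(a',b)$.

Take $a<a'<a''$ in $A$. Case (iii) gives $v(a,b)=v(a'',b')=v(a',b)$. Case (iv) gives $v(a',b)=v(a,b')=v(a'',b)$. By homogeneity, each of these cases implies (ii). Thus (i) or (ii) holds throughout, and $v$ is simple on $A\times B$.

This holds for every $v_k$. Since $f$ has no $\lambda$-grid, $f(v_1,\dots,v_n)$ is not injective. ∎

For a singular strong limit $\kappa$, Lemmas 8 and 9 show that $\mathcal W$ is the largest proper clone containing $\mathcal O^{(1)}$. Together with Theorem A, this proves Theorem C(1). ∎

## 8. The Cohen model: proof of Theorem C(2)

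Take $X=\kappa$, and let $\tau=2^\kappa$ in the ground model. Force with the finite partial maps from $\tau\times\tau$ to $\omega$. This adds $\tau$ Cohen reals and preserves cardinals and cofinalities. Since $\tau^\kappa=\tau$ in the ground model, the usual count of names gives $2^{\aleph_0}=2^\kappa=\tau$ in the extension [K, Chapter VII]. Let $c:X^2\to\omega$ be the restriction of the generic map.

**Lemma 10.** *In the extension, let $(a_\xi)_{\xi<\omega_1}$ be pairwise disjoint finite subsets of $X$, and let $m<\omega$. Then there are $\xi\ne\eta$ such that $c$ has constant value $m$ on $(a_\xi\times a_\eta)\cup(a_\eta\times a_\xi)$.*

*Proof.* Suppose a condition $q$ forces that $(\dot a_\xi)$ is such a sequence. Choose extensions $q_\xi$ of $q$ deciding $\dot a_\xi=a_\xi$, and finite sets $s_\xi\supseteq a_\xi$ with $\operatorname{dom}q_\xi\subseteq s_\xi^2$.

Pass to uncountably many indices for which the $s_\xi$ form a $\Delta$-system with root $s$, and for which $q_\xi|_{s^2}$ and $a_\xi\cap s$ do not depend on $\xi$. Take two such indices $\xi\ne\eta$.

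The conditions $q_\xi,q_\eta$ are compatible, so $a_\xi\cap a_\eta=\varnothing$. Hence both sets miss $s$. It follows that $(a_\xi\times a_\eta)\cup(a_\eta\times a_\xi)$ is disjoint from $s_\xi^2\cup s_\eta^2$. We can therefore extend $q_\xi\cup q_\eta$ by assigning the value $m$ on this set. The lemma follows by density. ∎

Work in the extension. Fix an injection $p:X^2\to X\setminus\{0\}$. For $B\subseteq\omega$, let
$$p_B(x,y)=\begin{cases}p(x,y)&\text{if }c(x,y)\in B,\\0&\text{otherwise.}\end{cases}$$
Define $j(x,0)=j(0,x)=x$, and $j(x,y)=0$ if $x,y\ne0$. For an ultrafilter $D$ on $\omega$, put
$$C_D=\bigl\langle\mathcal O^{(1)}\cup\{j\}\cup\{p_B:B\notin D\}\bigr\rangle .$$

**Lemma 11.** *$p\notin C_D$.*

*Proof.* Let $t(x,y)$ be a term in the generators. We show that it is not injective. The finitely many sets $B$ occurring in $t$ do not cover $\omega$. Choose $m$ outside their union.

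By recursion, we assign to each subterm $s$ a unary map $u_s$ and a variable $z_s\in\{x,y\}$. We start with a set $Z\subseteq X$ of size $\aleph_1$. At each step we shrink $Z$, keeping it uncountable, so that $u_s$ is either constant on $Z$, or injective and nowhere zero on $Z$. Below, "constant" and "injective" refer to $Z$.

* If $s$ is a variable, put $u_s=\mathrm{id}$ and $z_s=s$.
* If $s=g(s_1)$ with $g$ unary, put $u_s=g\circ u_{s_1}$ and $z_s=z_{s_1}$.
* Suppose $s=b(s_1,s_2)$ with $b$ a binary generator, both $u_{s_1}$ and $u_{s_2}$ are injective, and $z_{s_1}\ne z_{s_2}$. Put $u_s=0$ and $z_s=x$.
* For any other $s=b(s_1,s_2)$, put $u_s=b(u_{s_1},u_{s_2})$. Let $z_s=z_{s_i}$ if $u_{s_i}$ is injective, and let $z_s=x$ if both maps are constant.

Recursively choose two-element sets $e_\xi\subseteq Z$, for $\xi<\omega_1$, such that the finite sets
$$a_\xi=\bigcup\{u_s[e_\xi]:u_s\text{ is injective}\}$$
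are pairwise disjoint. This is possible because only countably many points of $Z$ are excluded at each stage. Take $\xi,\eta$ as in Lemma 10.

By induction on subterms, $s(x,y)=u_s(z_s)$ for all $(x,y)\in e_\xi\times e_\eta$. Only the third clause needs comment. There the two arguments of $b$ are nonzero and their pair has colour $m$, so $j$ and every $p_B$ occurring in $t$ give the value $0$.

Thus $t$ depends on at most one variable on $e_\xi\times e_\eta$, and is not injective. ∎

By Zorn's lemma, $C_D$ extends to a clone that is maximal among those omitting $p$. By (F3), this is a maximal clone.

If $D\ne D'$, there is $B$ with $B\notin D$ and $\omega\setminus B\notin D'$. Since $j(p_B,p_{\omega\setminus B})=p$, no proper clone contains both $C_D$ and $C_{D'}$. So different ultrafilters give different maximal clones.

There are $2^{2^{\aleph_0}}=2^{2^\kappa}$ ultrafilters on $\omega$. Since $|\mathcal O|=2^\kappa$, there are at most $2^{2^\kappa}$ clones. This proves Theorem C(2). ∎
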